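\documentclass[letterpaper,10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TQ}{\widetilde{\mathcal Q}}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}

\title{Splitting and non-splitting of the Hodge bundle\\ on strata of quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With finitely many exceptions, all in genus two to five, we determine the strata of quadratic differentials on whose horizontal partial compactification the Hodge bundle is a direct sum of line bundles. In genus at least six these are exactly the hyperelliptic strata. We also prove the splitting on the four irregular non-varying strata, which was left open by Chen and Yu, and on a two-parameter family in genus one that includes varying strata.
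\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A stratum of differentials is non-varying if all of its Teichm\"uller curves have the same sum of Lyapunov exponents. The hyperelliptic strata have this property \cite{EKZ}, and Chen and M\"oller found many other examples in low genus \cite{CM1,CM2}. For Abelian differentials, Yu and Zuo explained the phenomenon through the Harder--Narasimhan filtration of the Hodge bundle \cite{YZ1}, and Chen has recently shown that the known list is complete \cite{Ch}.

For quadratic differentials, Chen and Yu \cite[Theorem 1.1]{CY1} found a stronger structure: the Hodge bundle is a direct sum of line bundles in genus zero, on the hyperelliptic strata, and on the non-varying strata of \cite{CM2} other than the four irregular ones. For those four they obtained the filtration and left the splitting open \cite[Section 4.2]{CY1}. At the other extreme, the Hodge bundle on $\mathcal M_g$ has no nontrivial subbundle \cite{Pa}. This paper asks exactly where the splitting holds.

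By a stratum $\QQ$ we mean a connected component of a projectivized stratum of quadratic differentials that are not global squares and have at most simple poles. The singularities are labeled, and no regular points are marked. As in \cite{CY1}, we work on the partial compactification $\TQ$ by the horizontal boundary, which contains the cusps of all Teichm\"uller curves. The Hodge bundle of the canonical double covers is $\E=\E^+\oplus\E^-$, where the invariant part $\E^+$ is the Hodge bundle of the underlying curves. We say that the Hodge bundle \emph{splits} if both $\E^+$ and $\E^-$ are direct sums of line bundles on $\TQ$.

\begin{theorem}\label{main}
\begin{itemize}
\item[(1)] The Hodge bundle splits for $\QQ(9,-1)^{\rm irr}$, $\QQ(6,3,-1)^{\rm irr}$, $\QQ(12)^{\rm irr}$ and $\QQ(9,3)^{\rm irr}$, with the summands in Table~\ref{tab}.
\item[(2)] It splits for $\QQ_1(d_1,d_2,-1^{d_1+d_2})$ for all $d_1,d_2\geq1$, and for $\QQ_2(8,-1^4)$.
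\item[(3)] Let $\QQ$ be a non-hyperelliptic stratum of genus $g$ with $l$ simple poles. The Hodge bundle does not split, even holomorphically, if
\begin{itemize}
\item[(a)] $g=1$ and there are at least three zeros; or
\item[(b)] $g=2$, and either $l\geq7$ or there is a single zero of order at least $9$; or
\item[(c)] $g\geq3$ and $g+l\geq6$.
\end{itemize}
If $g\geq6$, then neither $\E^+$ nor $\E^-$ is a direct sum of line bundles.
\end{itemize}
\end{theorem}

Together with the cases in \cite{CY1}, this gives a classification.

\begin{corollary}
Exclude the finitely many strata with $g=2$ and $l\leq6$, or with $g\geq3$ and $g+l\leq5$. On any other stratum the Hodge bundle splits if and only if $g=0$, or $g=1$ and there are at most two zeros, or the stratum is hyperelliptic.
\end{corollary}

The strata $\QQ_1(4,2,-1^6)$ and $\QQ_2(8,-1^4)$ are varying \cite[Appendix C]{CM2}. Thus splitting is a different property from being non-varying, and part (3) cannot be deduced from the variation of Lyapunov exponents. On the strata in part (2), the Weierstrass exponents $w_i^\pm$, that is, the normalized Harder--Narasimhan slopes of $\E^\pm$, are still determined by the sum $L^+$ of the invariant Lyapunov exponents.

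\begin{corollary}\label{exponents}
For a Teichm\"uller curve in $\QQ_1(d_1,d_2,-1^{d_1+d_2})$, the $w_i^-$ are, up to order,
$$1,\qquad 1+L^+-\frac2{d_1+2}-\frac2{d_2+2},\qquad 1-\frac{2k}{d_j+2}\quad(2<2k\leq d_j+1,\ j=1,2).$$
For a Teichm\"uller curve in $\QQ_2(8,-1^4)$, the $w_i^+$ are $\frac15$ and $L^+-\frac15$, and the $w_i^-$ are $1$, $\frac15$ and $L^+-\frac15$.
\end{corollary}

The positive results combine the embedding of $\E^+$ into a bundle of jets, used in \cite{YZ2} and \cite[Section 6]{CY1}, with the flat coordinates at the zeros. For the negative results we show that two small strata map onto the Fermat cubic and quintic, and that certain graded pieces of their Hodge bundles come from indecomposable bundles on these curves. Plumbing carries this obstruction to larger strata. The grading is modeled on the degenerations to singularities with $\mathbb G_m$-action in \cite{Pi,CY2}.

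The classification is not complete. Finitely many strata remain undecided, among them $\QQ(6,6)^{\rm irr}$ and $\QQ(16)$, so we do not claim that the genus bound six is optimal. Also, part (3) concerns $\TQ$; it makes no assertion about the open stratum or about individual Teichm\"uller curves.

\section{Direct images and flat coordinates}

A point of $\TQ$ is a stable pointed curve $(Y,p_1,\ldots,p_n)$ with a meromorphic section $q$ of $K_Y^2$, up to scale, whose divisor is $\sum d_jp_j$. Here $K_Y$ is the dualizing sheaf, so $q$ has double poles at the nodes. The stack $\TQ$ is smooth, and a general point of each boundary divisor has one node \cite[Proposition 2.2]{CM2}.

The canonical double cover $X\to Y$ is connected. It has an involution $\tau$ and an anti-invariant form $\omega$ with $\omega^2=q$. We regard $\TQ$ as the stack of these covers, and write $\LL\subset\E^-$ for the line bundle spanned by $\omega$. Let $f\colon S\to\TQ$ be the family of the curves $Y$, with sections $D_j$ and cotangent line bundles $\psi_j$. Put
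$$k_j=\Big[\frac{d_j+1}2\Big],\qquad \Lambda=\{(j,k)\mid 1\leq k\leq k_j\},\qquad \J=\bigoplus_{(j,k)\in\Lambda}\psi_j^k.$$

A \emph{flat coordinate} at $p_j$ is a coordinate $z$ in which $q$ is a constant multiple of $z^{d_j}dz^2$. It exists locally in families and is unique up to a scalar. Hence for every $k\geq1$ we have a well-defined morphism
$$c_{j,k}\colon\E^+\to\psi_j^k,\qquad \sum_{i\geq1}\alpha_iz^{i-1}dz\longmapsto\alpha_k\,(dz)^{\otimes k}.$$
The same formula identifies $f_*(\omega_{S/\TQ}|_D)$ with $\J$, where $D=\sum k_jD_j$.

\begin{proposition}\label{jets}
The map $c=(c_{j,k})_{(j,k)\in\Lambda}$ embeds $\E^+$ as a subbundle of $\J$, and
$$\E^-\cong\LL\oplus\big(\LL\otimes(\J/\E^+)^\vee\big).$$
\end{proposition}

\begin{proof}
If $c(\alpha)=0$ on a fiber, then $\alpha/\omega$ is a regular anti-invariant function on the connected curve $X$, so $\alpha=0$. This proves the first claim, and by duality $R^1f_*\OO(D)=0$. We obtain an exact sequence
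$$0\to\OO\to f_*\OO(D)\to f_*\OO_D(D)\to R^1f_*\OO\to0.$$
The residue pairing identifies the last map with $c^\vee\colon\J^\vee\to(\E^+)^\vee$. The first map is split by taking the constant term of a Laurent series in the flat coordinate at $p_1$. Finally, division by $\omega$ gives $\E^-\cong\LL\otimes f_*\OO(D)$, as in \cite[Proposition 3.1]{CY1}.
\end{proof}

\begin{corollary}\label{criterion}
Let $I\subset\Lambda$ have $g$ elements. Suppose that on no fiber is a nonzero form annihilated by all $c_{j,k}$ with $(j,k)\in I$. Then
$$\E^+\cong\bigoplus_{I}\psi_j^k,\qquad \E^-\cong\LL\oplus\bigoplus_{\Lambda\setminus I}\LL\otimes\psi_j^{-k}.$$
\end{corollary}

\begin{proof}
The hypothesis says that $\E^+$ is a complement to $\bigoplus_{\Lambda\setminus I}\psi_j^k$ in $\J$.
\end{proof}

\begin{remark}
In \cite[Lemma 2.1]{CY1} the splitting of $f_*\OO_{aE}(M)$ is stated for any family of curves with a section $E$. It fails in that generality. For the diagonal $E\subset\mathbb P^1\times\mathbb P^1$ and $M$ the pullback of $\OO(1)$ from the fiber, $f_*\OO_{2E}(M)$ is trivial, while its graded pieces are $\OO(\pm1)$. Flat coordinates supply what is needed on strata. With $I=\{(j,k)\mid k\leq a_j\}$, Corollary~\ref{criterion} recovers the splittings of \cite[Theorem 1.1 (1)]{CY1} from the equalities $h^0(\sum a_jp_j)=1$ recorded in \cite[Section 4]{CY1}. Genus zero is the case $I=\emptyset$.
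\end{remark}

\section{Strata with split Hodge bundle}

\subsection{Irregular strata}

In each stratum of Theorem~\ref{main} (1), let $p_1$ be the zero of largest order. Let $A=\sum a_jp_j$ be one third of the divisor of zeros of $q$; it has degree $g$. The irregular component is characterized by $h^0(A)=2$ \cite[Theorems 1.1 and 1.2]{CM2}. By Riemann--Roch and semicontinuity, $H^0(K-A)\neq0$ at every point of $\TQ$.

\begin{proof}[Proof of Theorem~\ref{main} (1)]
Fix a point of $\TQ$. We first show that $H^0(K-A-p_1)=0$. Suppose that $\alpha$ is a nonzero element. The function $\varphi=\alpha^2/q$ is regular away from the zeros of $q$. We will produce a section of $K$ whose only pole is a simple one, contradicting the residue theorem.

If there is a second zero $p_2$, necessarily of order three, and $\operatorname{ord}_{p_2}\alpha=1$, take $\varphi^2\alpha$. It has order $-1$ at $p_2$ and order at least $5(a_1+1)-6a_1>0$ at $p_1$.

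Otherwise $\varphi$ is regular away from $p_1$, and Proposition~\ref{jets} gives $a_1<\operatorname{ord}_{p_1}\alpha<k_1$. So $(d_1,\operatorname{ord}_{p_1}\alpha)$ is $(9,4)$ or $(12,5)$. Take $\varphi^5\alpha$ or $\varphi^3\alpha$, respectively.

It follows that $H^0(K-A)$ is spanned by a form $\alpha$ of order exactly $a_1$ at $p_1$. The function $\alpha^2/q$ lies in $H^0(A)$ but not in $H^0(A-p_1)$. By Riemann--Roch,
$$H^0(K-A+p_1)=H^0(K-A).$$
Let $I$ be the set $\{(j,k)\mid k\leq a_j\}$ with $(1,a_1)$ replaced by $(1,a_1+1)$. A form annihilated by the corresponding $c_{j,k}$ lies in $H^0(K-A+p_1)=H^0(K-A)$, and then in $H^0(K-A-p_1)=0$. Corollary~\ref{criterion} applies.
\end{proof}

\begin{table}[ht]
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|}
\hline
\text{Stratum}&\E^+&\LL^{-1}\otimes\E^-\\ \hline
\QQ(9,-1)^{\rm irr}&\psi_1\oplus\psi_1^2\oplus\psi_1^4&\OO\oplus\psi_1^{-3}\oplus\psi_1^{-5}\\
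\QQ(6,3,-1)^{\rm irr}&\psi_1\oplus\psi_1^3\oplus\psi_2&\OO\oplus\psi_1^{-2}\oplus\psi_2^{-2}\\
\QQ(12)^{\rm irr}&\psi_1\oplus\psi_1^2\oplus\psi_1^3\oplus\psi_1^5&\OO\oplus\psi_1^{-4}\oplus\psi_1^{-6}\\
\QQ(9,3)^{\rm irr}&\psi_1\oplus\psi_1^2\oplus\psi_1^4\oplus\psi_2&\OO\oplus\psi_1^{-3}\oplus\psi_1^{-5}\oplus\psi_2^{-2}\\ \hline
\end{array}$$
\caption{Splitting on the irregular non-varying strata}\label{tab}
\end{table}

\subsection{Hyperelliptic strata}

We will need the following known case, and include a short proof.

\begin{proposition}[{\cite[Theorem 1.1 (3)]{CY1}}]\label{hyp}
The Hodge bundle splits on the hyperelliptic strata.
\end{proposition}

\begin{proof}
The hyperelliptic involution $\iota$ extends over $\TQ$, preserves $q$, and acts by $-1$ on $\E^+$. The singularities form two $\iota$-orbits \cite[Section 2.1]{CM2}. The $i$-th orbit is a pair of points of order $2a_i-1$ or a fixed point of order $4a_i-2$, and $a_1+a_2=g$.

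For a pair, $\iota$ interchanges the corresponding summands of $\J$. For a fixed point $p_j$, it acts on $\psi_j^k$ by $(-1)^k$. So both eigenbundles of $\J$ are sums of line bundles, and the $(-1)$-eigenbundle has rank $a_1+a_2$. It therefore equals $\E^+$, and Proposition~\ref{jets} applies.
\end{proof}

\subsection{Genus one and two}

\begin{proof}[Proof of Theorem~\ref{main} (2)]
In genus one, write a local generator of $\E^+$ near $D_j$ as $h(t,z)dz$, where $t\in\TQ$ and $z$ is a flat coordinate. The function $h$ has no zeros on smooth fibers, so its divisor is pulled back from the boundary of $\TQ$. Hence $h(t,z)/h(t,0)$ is holomorphic. This means that $c_{j,k}=\gamma_{j,k}c_{j,1}$ for global sections $\gamma_{j,k}$ of $\psi_j^{k-1}$.

A unipotent automorphism of $\J$ thus moves $\E^+$ into $\psi_1\oplus\psi_2$, and
$$\J/\E^+\cong\big(\psi_1\otimes\psi_2\otimes(\E^+)^{-1}\big)\oplus\bigoplus_{j=1}^2\bigoplus_{k=2}^{k_j}\psi_j^k.$$

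Now consider $\QQ_2(8,-1^4)$, and write $\psi=\psi_1$ and $c_k=c_{1,k}$. Let $W$ be the divisor where $(c_1,c_2)\colon\E^+\to\psi\oplus\psi^2$ degenerates. The open stratum is \'etale over the $\mathbb P^2$-bundle on $\mathcal M_{2,1}$ with fibers $|8p_1-2K|$. There $W$ is the pullback of the Weierstrass divisor, so it is reduced.

A one-nodal curve in $\TQ$ is irreducible or has a rational tail carrying two poles. Those on $W$ depend on $2+2$ or $3+1$ parameters, respectively, whereas $\dim\TQ=6$. So $W$ has no boundary component.

At a general point of $W$ we have $8p_1-2K\sim2K$, so $q$ is invariant under the hyperelliptic involution. This involution acts by $z\mapsto-z$, and therefore $c_2$ and $c_4$ vanish identically along $W$. Comparing determinants shows that
$$(c_1,c_2)\colon\E^+\to\psi\oplus N,\qquad N=\psi^2(-W),$$
is an isomorphism. Since $c_4$ takes values in $\psi^4(-W)$, we can write $c_4=\gamma c_1+\gamma'c_2$ with global sections $\gamma$ of $\psi^3$ and $\gamma'$ of $\psi^2$. Also $c_3-\gamma''c_1$ vanishes on the summand $\psi$ for some section $\gamma''$ of $\psi^2$.

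After a unipotent automorphism of $\J$, the subbundle $\E^+$ is thus the sum of $\psi$ and a copy of $N$ in $\psi^2\oplus\psi^3$. Hence $\J/\E^+\cong\psi^4\oplus(\psi^5\otimes N^{-1})$. In both cases Proposition~\ref{jets} completes the proof.
\end{proof}

On a Teichm\"uller curve, $\deg\psi_j/\deg\LL=2/(d_j+2)$ and $\deg\E^+/\deg\LL=L^+$ \cite[Section 4.1]{CM2}. Corollary~\ref{exponents} follows by taking the degrees of the summands.

\section{Two strata fibered over Fermat curves}

Fix $m\in\{2,3\}$ and put $\nu=2m-1$. We study the strata
$$\mathcal P_2=\QQ_1(1^3,-1^3),\qquad \mathcal P_3=\QQ_3(3^3,-1)^{\rm irr}.$$
Write the signature $\mu_m$ of $\mathcal P_m$ as $(\nu_j-2)_j$. Thus $\nu_j=\nu$ for $j\leq3$ and $\nu_j=1$ otherwise. Put $n_j=\nu/\nu_j$.

Each $p_j$ has a single preimage $x_j\in X$. A \emph{framing} is a choice of $\omega$ and of coordinates $\zeta_j$ at all $x_j$ with $\omega=d(\zeta_j^{\nu_j})$. Then $\tau^*\zeta_j=-\zeta_j$. Framed surfaces have no automorphisms, so those over $\widetilde{\mathcal P}_m$ form a manifold, of dimension $2m+2$. The group $\C^*$ acts by
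$$t\cdot(\omega,\zeta_j)=(t^\nu\omega,t^{n_j}\zeta_j),$$
and the quotient is a finite cover of $\widetilde{\mathcal P}_m$.

Let $F\subset\mathbb P^2$ be the curve $\beta_1^\nu+\beta_2^\nu+\beta_3^\nu=0$, and let $F^\circ\subset F$ be the locus $\beta_1\beta_2\beta_3\neq0$. For $[\beta]\in F^\circ$, the equations
$$e_1+e_2+e_3=0,\qquad \nu\beta_j^\nu\prod_{i\neq j}(e_j-e_i)=-1\quad(j=1,2,3)$$
have a unique solution up to sign. Indeed, they say that $(e_2-e_3,e_3-e_1,e_1-e_2)=\kappa(\beta_1^\nu,\beta_2^\nu,\beta_3^\nu)$ with $\nu\kappa^2\prod\beta_j^\nu=1$. Consider
$$G(u,v)=v^3+a(u)v+b(u)=0,\qquad \omega=\frac{du}{G_v},\qquad \tau(u,v)=(-u,(-1)^mv).$$
Here $a$ is even of degree at most $2m$, $b$ has the parity of $m$ and degree at most $3m$, and the weighted leading part of $G$ is $\prod(v-e_ju^m)$. The remaining coefficients form an affine space $\A_\beta$ of dimension $2m+1$. For $m=2$ we replace the coordinates $a(0),b(0)$ by the ordered roots of $G(0,v)$, which have sum zero.

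\begin{lemma}\label{model}
These curves define a map from an open set $\A_\beta^\circ\subset\A_\beta$, with complement of codimension at least two, to the space of framed surfaces. The image depends only on $[\beta]$, and the union of the images is dense in a connected component $M$. The action $y\mapsto t^{-1}y$ on $M$ is induced by a linear action on $\A_\beta$ with positive weights.
\end{lemma}

\begin{proof}
The curve has three points $x_1,x_2,x_3$ at infinity, where $v\sim e_ju^m$ and $\omega$ vanishes to order $\nu-1$. By the choice of the $e_j$, there is a unique framing with $u=\beta_j/\zeta_j+\cdots$.

The involution fixes these three points. Its other fixed points are the three points on $u=0$ if $m=2$, and the origin if $m=3$. So a smooth member has signature $\mu_m$. For $m=3$ it is irregular, since $u^2\in H^0(Y,p_1+p_2+p_3)$.

Being singular at a given point $(u_0,v_0)$ with $u_0\neq0$ imposes three independent linear conditions on $G$. Adding multiples of $(u^2-u_0^2)(v-v_0(u/u_0)^{m-2})$ preserves them and changes the Hessian determinant. Hence singularities off $u=0$ that are worse than nodes occur in codimension at least two. The form $\omega$ generates the dualizing sheaf, so the nodes are horizontal.

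For $m=3$, a singularity on $u=0$ requires $a(0)=b'(0)=0$. For $m=2$, outside codimension two it comes from a simple tangency of the cubic $G(\sqrt x,v)=0$ with the line $x=0$. Two simple poles then collide, and the stable model, which has a rational tail, lies in $\widetilde{\mathcal P}_2$. This gives $\A_\beta^\circ$.

The substitutions $(u,v)\mapsto(\lambda^2u,\lambda v)$ preserve $\omega$. They account for the scale of $\beta$ and the sign of $(e_j)$.

The functions on the affine curve with poles of order at most $m$ are spanned by $1,u,\ldots,u^m,v$. So the framed surface determines $u$ up to scale, and hence $[\beta]$. Once $\beta$ and $(e_j)$ are fixed, it determines $v$, which has trace zero over the $u$-line. The union of the images is therefore irreducible of dimension $2m+2$, and is dense in a component.

Finally, acting by $t^{-1}$ replaces $(u,v)$ by $(tu,t^mv)$. This multiplies each coordinate of $\A_\beta$ by a positive power of $t$.
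\end{proof}

For $y\in M$ and $0\leq i<\nu$, consider the forms $\theta\in H^0(X,K_X)$ such that $\theta/\omega$ has poles of order at most $i$ at $x_1,x_2,x_3$. Let $R_i(y)\subset\C^3$ consist of the coefficients of $\zeta_j^{-i}$, $j=1,2,3$, in these functions. The $R_i$ are the graded pieces of a filtration of $\E$. Those with $i$ odd belong to $\E^+$, and those with $i$ even belong to $\E^-$. On $F$ define the rank two bundles
$$V_r=\ker\big((\beta_1^r,\beta_2^r,\beta_3^r)\colon\OO_F^3\to\OO_F(r)\big).$$

\begin{lemma}\label{fermat}
There is a surjective morphism $\phi\colon M\to F$, equal to $[\beta]$ on $\A_\beta^\circ$, such that each $R_i$ is the pullback of a subbundle of $\OO_F^3$. This subbundle is $V_1$ for $i=\nu-1$, and is $V_2$ for $m=3$ and $i=3$.
\end{lemma}

\begin{proof}
The function $u$ and semicontinuity show that $R_1(y)\neq0$ for all $y$. If a function $h$ has at most simple poles at $x_1,x_2,x_3$ and no others, apply the residue theorem to $h^\nu\omega$. It shows that $\mathbb PR_1(y)\subset F$. Since $F$ contains no line, $R_1(y)$ is spanned by a single vector $\beta$. This defines $\phi$.

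The residue theorem also makes $R_i$ orthogonal to $R_{\nu-i}$. Now $R_0$ is spanned by $(1,1,1)$ and $X$ has genus $3m-2$, so
$$\sum_{i=1}^{\nu-1}\dim R_i=3(\nu-1)/2.$$
Therefore $R_{\nu-i}=R_i^\perp$. If $m=3$, then $\dim R_1+\dim R_3=\operatorname{rank}\E^+=3$. So $R_2$ is a line, and it contains $(\beta_1^2,\beta_2^2,\beta_3^2)$. This identifies all the $R_i$.

The map $[\beta_1^\nu:\beta_2^\nu:\beta_3^\nu]$ is nonconstant and descends to $\widetilde{\mathcal P}_m$. Suppose it were constant on every Teichm\"uller curve. As these are dense, it would be $\mathrm{GL}_2^+(\mathbb R)$-invariant, contradicting ergodicity \cite{Ve}. So it is nonconstant on some Teichm\"uller curve. The preimage of its closure in $M/\C^*$ is a complete curve mapping onto $F$.
\end{proof}

\begin{lemma}\label{indec}
The bundle $V_1$ is indecomposable, and so is $V_2$ when $\nu=5$.
\end{lemma}

\begin{proof}
Suppose $V_r^\vee=N_1\oplus N_2$. Both summands are globally generated, and neither is trivial because $H^0(V_r)=0$. So each has degree at least the gonality $\nu-1$ of $F$. Their degrees add up to $r\nu$, which excludes $r=1$.

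For $\nu=5$ and $r=2$, we may assume $\deg N_1\leq5$. A general divisor in $|N_1|$ fails to impose independent conditions on conics, so it contains four collinear points. Being base point free, $N_1$ is $\OO_F(1)$ or $\OO_F(1)(-x)$ for a point $x$. Thus $V_2(1)$ has a nonzero section, that is, a relation $\sum\lambda_j\beta_j^2=0$ on $F$ with linear forms $\lambda_j$. This cubic relation must hold on $\mathbb P^2$, which forces all $\lambda_j=0$, a contradiction.
\end{proof}

\section{Strata with non-split Hodge bundle}

\subsection{Plumbing}

\begin{proposition}\label{plumb}
Let $\mu$ be a signature of genus $g$. Suppose that $\mu$ contains $r\geq0$ disjoint groups of entries whose sums form a proper subcollection of $\mu_m$, and that $g+r\geq6$. Then there is a stratum of signature $\mu$ for which $\E^-$ is not a direct sum of holomorphic line bundles. If $m=3$, the same holds for $\E^+$.
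\end{proposition}

\begin{proof}
\emph{Step 1: a complementary surface.} We construct a possibly disconnected surface $(Y',q')$ with the singularities of $\mu$ and one extra pole of order $\nu_j+2$ for each entry of $\mu_m$. Each of the $r$ groups, with its corresponding extra pole, has total order $-4$ and is realized on $\mathbb P^1$.

The genus of $\mathcal P_m$ plus the length of $\mu_m$ is $7$. So the remaining singularities have total order $4h-4$, where $h=g+r-6\geq0$. They include an extra pole, of some odd order $k\geq3$. Realize them first on $\mathbb P^1$ with $k+4h$ in place of $k$.

For odd $k'\geq3$ there is an elliptic curve with a quadratic differential of type $(k',-k')$, given by a torsion point. Its zero can be glued to a pole of order $k'+4$, because the normal forms $z^{k'}dz^2$ and $w^{-k'-4}dw^2$ are proportional when $zw$ is constant. This raises the genus by one and lowers the order of the pole by four. Doing it $h$ times completes $Y'$.

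Let $(X',\tau,\omega')$ be the canonical double cover of $Y'$. The point $x_j'$ over the $j$-th extra pole is fixed by $\tau$, so $\omega'$ has no residue there. Choose a coordinate $\xi_j$ with $\omega'=d(\xi_j^{-\nu_j})$ and $\tau^*\xi_j=-\xi_j$.

\smallskip
\emph{Step 2: the family.} For $y=(X,\omega,\zeta_j)\in M$ and small $s$, plumb $X$ to $X'$ by $\zeta_j\xi_j=s^{n_j}$. We obtain a family of nodal curves $X_{y,s}$ over a connected neighborhood $U$ of $M\times\{0\}$ in $M\times\C$. Every member contains the fixed surface $X'_\circ$ obtained from $X'$ by removing small discs around the $x_j'$.

For $s\neq0$ the involutions glue, and so do the forms $s^{-\nu}\omega$ and $\omega'$. This maps $U\setminus\{s=0\}$ to $\TQ$ for some stratum $\QQ$ of signature $\mu$. We have $X_{ty,ts}=X_{y,s}$, with the same differential, and we take $U$ invariant under this action of $\C^*$.

Let $\Pi\subset H_1(X'_\circ,\mathbb R)$ be the preimage of a $\tau$-invariant Lagrangian subspace of $H_1(X',\mathbb R)$, and put $P=\operatorname{Hom}(\Pi,\C)$. For a form $\theta$ on $X_{y,s}$, let $b_{j,k}$ be its Laurent coefficient of $\xi_j^{-k}d\xi_j/\xi_j$ near the $j$-th boundary circle of $X'_\circ$. The periods on $\Pi$, together with the $b_{j,k}$ for $j\leq3$ and $1\leq k\leq\nu$, define
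$$\Phi\colon H^0(X_{y,s},K)\to P\oplus\bigoplus_{k=1}^\nu\C^3.$$
This map is $\C^*$-invariant and $\tau$-equivariant. By Lemma~\ref{fermat} we may regard
$$\mathcal V=P\oplus\bigoplus_{k=1}^\nu R_{\nu-k}$$
as a subbundle of the trivial bundle on $F$ whose fiber is the target of $\Phi$.

\smallskip
\emph{Step 3: the limit of the Hodge bundle.} We claim that, after shrinking $U$, the map $\Phi$ is injective for $s\neq0$, and its image extends to a subbundle $\overline\E$ over $U$ with $\overline\E|_{s=0}=\phi^*\mathcal V$. The proof is a leading-order form of the usual plumbing expansions; compare \cite{HN}. We work near a point of $M\times\{0\}$.

On the $j$-th neck, a local section of the Hodge bundle has the form
$$\theta=\Big(\sum_{k\geq0}A_{j,k}\zeta_j^k+\sum_{k\geq1}B_{j,k}\xi_j^k\Big)\frac{d\zeta_j}{\zeta_j},$$
with coefficients holomorphic in $(y,s)$. In particular, $b_{j,k}=-s^{n_jk}A_{j,k}$ for $k\geq1$.

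The forms on $X'$ with at most simple poles at the $x_j'$ map isomorphically onto $P$, and each extends to a stable form on $X_{y,0}$. So the period map is surjective near $s=0$. Its kernel $\mathcal K$ is a bundle with fiber $H^0(X,K_X)$ at $(y,0)$. Sections lifting a basis of $P$ have images under $\Phi$ that tend to this basis.

Next let $\alpha$ be a local section of the Hodge bundle of $M$ that lies in the $i$-th step of the filtration and has nonzero image in $R_i$. Choose $3m-2$ points of $X$, varying with $y$ and away from the nodes and the $x_j$, at which evaluation of forms is an isomorphism. Let $\theta$ be the section of $\mathcal K$ that agrees with $\alpha$ at these points. Expand $\theta$ in powers of $s$ on $X\setminus\{x_j\}$ and on $X'\setminus\{x_j'\}$, and let $\rho$ be its order in $s$ on the latter.

We have $A_{j,0}=0$ and $B_{j,k}=O(s^\rho)$. The principal part of $\theta$ at $x_j$ is $\sum_k s^{n_jk}B_{j,k}\zeta_j^{-k}d\zeta_j/\zeta_j$, which is $O(s^{\rho+1})$. Hence the coefficients of $s^0,\ldots,s^\rho$ in $\theta-\alpha$ are stable forms on $X$. They vanish at the chosen points, so they are zero. Writing $\alpha=\sum\alpha_{j,k}\zeta_j^k\,d\zeta_j/\zeta_j$, we obtain
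$$b_{j,k}=-s^{n_jk}\big(\alpha_{j,k}+O(s^{\rho+1})\big)\qquad\text{for all $j$ and all $k\geq1$}.$$

The coefficient of $s^\rho$ on $X'$ is a nonzero form with no periods on $\Pi$, so it has a pole. Thus $\rho$ is the smallest order of the $b_{j,k}$, and
$$\rho=\min\{n_jk\mid\alpha_{j,k}\not\equiv0\}=\nu-i.$$
Here we used that $n_j=\nu$ for $j>3$. It follows that $s^{-\rho}\Phi(\theta)$ is holomorphic, and at $s=0$ it is $-\nu$ times the image of $\alpha$ in $R_i$. Letting $\alpha$ run through a basis adapted to the filtration proves the claim.

\smallskip
\emph{Step 4: endomorphisms.} Let $T$ be a holomorphic endomorphism of $\E$ on $\TQ$. We show that it extends to $\overline\E$ and induces an endomorphism of $\mathcal V$.

Cover $F$ by open sets $F_0$ over which a constant linear projection trivializes $\mathcal V$. The same projection trivializes $\overline\E$ near $\phi^{-1}(F_0)\times\{0\}$. In this trivialization, $T$ has a Laurent expansion $\sum_{k\in\mathbb Z}T_k(y)s^k$ with coefficients holomorphic on $\phi^{-1}(F_0)$. Invariance gives
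$$T_k(t^{-1}y)=t^kT_k(y).$$
By Lemma~\ref{model} and Hartogs' theorem, for $[\beta]\in F_0\cap F^\circ$ the entries of $T_k$ extend to holomorphic functions on $\A_\beta$. They are homogeneous of degree $k$ for positive weights. So they vanish if $k<0$ and are constant if $k=0$.

By density, $T_k=0$ for $k<0$, and $T_0=\overline T\circ\phi$ over $F_0\cap F^\circ$ for a holomorphic matrix $\overline T$. The map $\phi$ is open and surjective, so $\overline T$ is bounded near the remaining points of $F_0$ and extends across them. These matrices glue, and $T\mapsto\overline T$ is a trace-preserving algebra homomorphism $\operatorname{End}(\E)\to\operatorname{End}(\mathcal V)$ sending $\tau$ to $\tau$.

If $\E^\pm$ is a sum of line bundles, then $(1\pm\tau)/2$ is a sum of orthogonal idempotents of trace one. Hence the eigenbundle $\mathcal V^\pm$ is a sum of line bundles. But $V_1$ is a direct summand of $\mathcal V^-$, and for $m=3$ the bundle $V_2$ is a direct summand of $\mathcal V^+$. This contradicts Lemma~\ref{indec} and the Krull--Schmidt theorem on $F$ \cite{At}.
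\end{proof}

\subsection{One zero in genus two}

One infinite family is out of reach of Proposition~\ref{plumb}.

\begin{proposition}\label{genus2}
For $\QQ_2(d,-1^{d-4})$ with $d\geq9$, the bundle $\E^+$ is indecomposable.
\end{proposition}

\begin{proof}
Write $\psi=\psi_1$ and $c_k=c_{1,k}$. We first describe, with the poles unlabeled, the locus where $p_1$ is not a Weierstrass point. There
$$y^2=h(x)=x^6+h_2x^4+\cdots+h_6,\qquad q=\frac{(dx/y)^2}{A(x)+B(x)y},\qquad B=\sum_{i=0}^{d-5}B_ix^{d-5-i},$$
where $B_0=1$ and $p_1$ is the point at infinity with $y\sim x^3$. The denominator must vanish to order at least two at the other point at infinity. So $A$ is the polynomial part of $B\sqrt h$, and the coefficient of $x^{-1}$ in $B\sqrt h$ vanishes. With $\sqrt h=\sum\varphi_kx^{3-k}$, this defines a hypersurface
$$H=\Big\{\sum_iB_i\varphi_{d-1-i}=0\Big\}.$$
It is homogeneous if $h_k$ and $B_k$ have weight $k$.

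At a singular point of $H$ we have $\varphi_4=\varphi_5=\varphi_6=0$, so $h$ is a square. This has codimension two in $H$, hence $H$ is normal. If $h$ has at most one double root and no other multiple roots, the fiber of $H$ over $h$ is open in the very ample system $|dp_1-2K|$. Thus outside codimension two, the poles avoid the node and at most two of them meet at a point. So an open set $H^\circ$, with complement of codimension at least two, maps to $\TQ$ modulo relabeling.

By normality, a homogeneous holomorphic function on $H^\circ$ is zero if its weight is negative, and is a multiple of $B_1$ if its weight is one.

Let $T$ be an endomorphism of $\E^+$. The coefficient of $x\,dx/y$ in $T(dx/y)$ has weight $-1$. Its elementary symmetric functions over all labelings of the poles have negative weights, so it vanishes. Thus $T$ preserves $\ker c_1=\langle dx/y\rangle$.

If $\E^+$ decomposes, $\ker c_1$ is therefore one of the summands. The other gives a right inverse $\sigma\colon\psi\to\E^+$ of $c_1$ wherever $c_1$ is surjective, in particular on $\QQ$ and over $H^\circ$. By averaging we make $\sigma$ independent of the labeling.

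Both $c_2\circ\sigma$ and the ratio $c_3/c_2$ on $\ker c_1$ are sections of $\psi$ over $H^\circ$, that is, functions of weight one. So both are multiples of $B_1$. The second has a pole along the divisor $W\subset\QQ$ where $p_1$ is a Weierstrass point, while the first is regular there. Provided that $W$ is nonempty, we get $c_2\circ\sigma=0$. Since $c_2$ also vanishes on $\ker c_1$ along $W$, it vanishes on all of $\E^+|_W$.

Now take a curve $y^2=h(x)$ with $\deg h=5$ and $p_1=\infty$. Since $d\geq9$, there are functions $G_0$ and $G_1$, regular away from $p_1$, with poles of orders $d-4$ and $d-5$. For general $G_0$ and $\lambda$, the differential $(dx/y)^2/(G_0+\lambda G_1)$ lies in $W$. Its flat coordinate is $z_\lambda=z_0+\kappa\lambda z_0^2+\cdots$ with $\kappa\neq0$. So $c_2(x\,dx/y)$ is a nonconstant function of $\lambda$, a contradiction.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem~\ref{main} (3)]
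A simple pole is a group with sum $-1$, and a zero of order $d$ together with $d-1$ simple poles is a group with sum $1$. We apply Proposition~\ref{plumb} with $m=2$.
\begin{itemize}
\item[(a)] For two zeros of orders $d_1,d_2$ we have $l\geq d_1+d_2+1$. So there are two groups with sum $1$ and three further poles, and $r=5$.
\item[(b)] The case of a single zero is Proposition~\ref{genus2}. Otherwise $l\geq7$, and the smallest order of a zero is at most $[(l+4)/2]\leq l-2$. So there is one group with sum $1$ and three further poles, and $r=4$.
\item[(c)] Take $r=\min(l,3)$ poles.
\end{itemize}
For $g\geq6$ we also apply it with $m=3$ and $r=0$.

The strata so obtained are not hyperelliptic, by Proposition~\ref{hyp}. Up to relabeling, a signature has at most one non-hyperelliptic component, except for $(9,-1)$, $(6,3,-1)$, $(3^3,-1)$, $(12)$, $(9,3)$, $(6,6)$, $(6,3,3)$ and $(3^4)$ \cite{La,CM2}. None of these satisfies (a), (b) or (c), so the stratum obtained is $\QQ$.
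\end{proof}

\begin{remark}
Proposition~\ref{plumb} also decides some strata in the excluded range. For example, with $m=3$ it applies to $(3^3,-1)$, $(6,3,3)$ and $(3^4)$. Their regular and hyperelliptic components have split Hodge bundles by \cite{CY1}, so their irregular components do not. Theorem~\ref{main} (1) therefore does not extend to all irregular strata.
\end{remark}

\end{document}
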